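# A direct construction of Young towers for Viana maps with singular base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Schnellmann proved that Viana maps over a β-transformation, or over a Misiurewicz–Thurston quadratic map, have a unique absolutely continuous invariant probability (acip), with stretched exponential mixing and large deviations and the usual limit theorems. We give one elementary proof for both families. It starts from classical one-dimensional facts and builds a Young tower directly. It uses no hyperbolic times, no slow recurrence condition and no earlier estimate on Viana maps. It also improves all the exponents.

## 1. The theorem

The map $Q_a(x)=a-x^2$ is *Misiurewicz–Thurston* (MT) if $0$ is strictly preperiodic. Fix a non-renormalizable MT map $Q=Q_a$ with $1<a<2$. Let $-q$ be its negative fixed point, so that $a<q<2$. Let $J=[-r,r]$ with $a<r<q$. For small $\alpha>0$ the map
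$$F(\theta,x)=\big(g\theta,\ Q(x)+\alpha s(\theta)\big),\qquad |s|\le1,$$
sends $M=B\times J$ into itself. (The inclusion $J\supset[-q,q]$ in [AS] is a misprint, since points outside $[-q,q]$ escape.) There are two cases.

**Case I.** $B=[0,1)$ is the circle, $g\theta=\beta\theta \bmod 1$, $s(\theta)=\sin2\pi\theta$, and $\beta\ge\beta_a$. Here $\beta_a$ is any fixed number in $(\Gamma_a,2)$, where
$$\Gamma_a=\lim_{n}\max_J|(Q^n)'|^{1/n}.$$
We have $\Gamma_a<2$: in the metric $|dx|/\sqrt{q^2-x^2}$, the derivative of $Q$ has size $2|x|/\sqrt{q-a+x^2}\le\sqrt{2q}$.

**Case II.** $Q_b$ is a non-renormalizable MT map with $b\le2$, $B=[b-b^2,b]$, and $g=Q_b^k$. Let $\nu$ be the acip of $Q_b$, and put $\Phi(\theta)=2\nu([b-b^2,\theta])-1$. The coupling functions are those of [S2, AS], namely $s=H\circ\Phi$, where $H:[-1,1]\to[-1,1]$ satisfies $1/K\le|H'|\le K$. We only need $H\in C^1$. We assume $k\ge k_0(b,K)$, with $k_0$ given by Lemma 1.

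**Theorem.** *In both cases the following holds for all small $\alpha>0$; in Case I the bound on $\alpha$ is independent of $\beta\ge\beta_a$. The map $F$ has a unique acip $\mu$, and its basin has full Lebesgue measure in $M$. For each Hölder exponent $\gamma$:*

1. *There are $C_1,c_1>0$ such that, for all $\varphi\in C^\gamma$ and $\psi\in L^\infty(\mu)$,*
$$\Big|\int\varphi\,(\psi\circ F^n)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le C_1e^{-c_1\sqrt n}\|\varphi\|_{C^\gamma}\|\psi\|_\infty .$$
2. *For $\varphi\in C^\gamma$ and $\varepsilon>0$ there are $C_2,c_2>0$ such that*
$$\mu\Big(\Big|\frac1n\sum_{j<n}\varphi\circ F^j-\int\varphi\,d\mu\Big|>\varepsilon\Big)\le C_2e^{-c_2n^{1/3}}.$$
3. *Hölder observables of mean zero satisfy the central limit theorem and the vector-valued almost sure invariance principle. They satisfy the Berry–Esseen theorem if the variance is positive, and the local limit theorem if they are aperiodic.*

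### Previous work

Viana [V] proved that the Lyapunov exponents are positive for integers $\beta\ge16$, and Buzzi, Sester and Tsujii [BST] did so for integers $\beta\ge2$. For those smooth maps Gouëzel [G1] obtained the rate in (1). Schnellmann [S1, S2] proved positivity of the exponents for the two singular bases. Gao and Shen [GS] obtained a unique acip over MT maps for polynomial couplings of odd degree.

The theorem is due to Alves and Schnellmann [AS], with weaker rates. Their exponents in (1) and (2) are $1/3$ and $1/7$ in Case I. In Case II they are $\zeta$ and $\zeta/(\zeta+2)$, for any $\zeta<1/9$. I know of no other proof.

### What is new

The proof in [AS] combines several long arguments from other papers. Each is replaced here by a short one, given in full.

| Used in [AS] | Used here |
|---|---|
| The estimates of [S1] and [S2] on returns near $x=0$ | One $L^2$ argument for both bases (Lemma 4) |
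| Slow recurrence to the base singularities, through the large deviation theory of [AFLV] | Returns of $g$ to one interval (Lemma 1) |
| Hyperbolic times and the partition algorithm of [G1] | A count of monotonicity intervals (Proposition 7) |
| Transitivity of all iterates, following [AV] | Two consecutive return times (Section 6) |

The first replacement rests on the observation that a block of about $\log(1/\alpha)$ iterates contains only one possible time for a deep return. Its probability therefore need only tend to zero with $\alpha$, at no particular rate.

Several ideas are borrowed. Non-flat curves, the comparison with the critical orbit in Lemma 3, and the residue classes in Proposition 5 come from [V]. High derivatives of curves are used in [BST, S1]. The $L^2$ use of transversality is in the spirit of Tsujii [T]. Obtaining large images from a positive exponent by counting goes back to Keller [K] and, for skew products, Solano [So].

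## 2. Conventions and quoted results

Constants $C,c>0$ never depend on $\alpha$ or $\beta$, and $\alpha$ is always small in terms of them. Lebesgue measure is written $|\cdot|$, and null sets are ignored. A sequence of sets $E_n$ is **rare** if $|E_n|=O(e^{-c'\sqrt n})$ for some $c'>0$. Here $c'$, like every $O(\cdot)$, may depend on all parameters.

The theorem for $J$ implies the theorem for any smaller invariant strip. So we may enlarge $J$ and assume that the $Q$-orbit of $r$ misses $0$.

We use five classical facts. In the first two, $Q_*$ is $Q_a$ or $Q_b$, $P=\{Q_*^n(0):n\ge1\}$, and $d=\operatorname{dist}(\cdot,P)$.

- **(F1) Subhyperbolicity** ([CG, V.4]; see also [GS, §2.1]). The cycle in $P$ is repelling. There is $\lambda>1$ such that $|(Q_*^n)'(y)|\ge c\lambda^n d(Q_*^ny)^{1/2}$ for all real $y$ with bounded orbit. By integration, an interval of such points on which $Q_*^n$ is monotone has length at most $C\lambda^{-n}$. We take one $\lambda<2$ for both maps, with $\lambda\le\beta_a$ in Case I.
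- **(F2)** ([MS, K]). Every subinterval of the core $[Q_*^2(0),Q_*(0)]$ is eventually mapped onto the core. The acip is ergodic, and its density is bounded below on the core.
- **(F3) Koebe principle** ([MS]). If an inverse branch $\tau$ of a composition of real quadratic maps is defined on an open interval $W$, then $|(\log|\tau'|)'|\le2/\operatorname{dist}(\cdot,\partial W)$.
- **(F4)** ([R]). The β-transformation has an invariant density between $1-1/\beta$ and $(1-1/\beta)^{-1}$. Its $n$th iterate has at most $\beta^{n+1}/(\beta-1)$ branches.
- **(F5) Sublevel sets** ([CCW]). If $j\ge1$ and $|G^{(j)}|\ge1$ on an interval, then $|\{|G|\le\varepsilon\}|\le C_j\varepsilon^{1/j}$ there.

The only other dynamical input is the standard theory of Young towers, on which [AS] also rests. Give $M$ the metric $\mathsf d=|\theta-\theta'|^{1/2}+|x-x'|$, treating $B$ as an interval.

**Tower theorem.** *Let $Y\subset M$ have positive measure and a countable partition. Let $R:Y\to\mathbb N$ be constant on each element, and suppose that $F^R$ maps each element bijectively onto $Y$. Suppose that any $z,z'$ in one element, with $D=\mathsf d(F^Rz,F^Rz')$, satisfy*
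$$\mathsf d(z,z')\le \tfrac12D,\qquad \max_{j<R}\mathsf d(F^jz,F^jz')\le CD,\qquad \Big|\log\frac{\det DF^R(z)}{\det DF^R(z')}\Big|\le CD .$$
*If the values of $R$ have greatest common divisor $1$ and the sets $\{R>n\}$ are rare, then $F$ has an ergodic acip $\mu$ with $\mathrm{Leb}|_Y\ll\mu$, and conclusions (1) and (3) hold.*

The measure and the central limit theorem are from [Y]. The rate is from [G1, §4] or [KKM, Theorem 2.7]. The local limit and Berry–Esseen theorems are from [G2], and the invariance principle is from [MN].

## 3. The base and the images of horizontal lines

An *$n$-cylinder* is a maximal open interval on which $g^n$ is continuous and monotone. Let $\mathcal Z_n$ be the set of $n$-cylinders.

We fix an interval $U\subset B$, an isometry $\iota:U\to B$ with $g\circ\iota=g$, and a cylinder $B_0$.

- In Case I, let $t_0=\lceil\beta/3\rceil/\beta$, which lies in $[1/3,\max(2/3,1/\beta_a)]$. Take $U=(0,1-t_0)$, $\iota\theta=\theta+t_0$ and $B_0=(0,1)$.
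- In Case II, take $U=(0,b^2-b)$ and $\iota\theta=-\theta$. Let $B_0$ be any cylinder whose closure misses the postcritical set of $Q_b$.

Call $n\ge1$ a **return** of $\theta$ if $g^n\theta\in B_0\subset g^nZ$, where $\theta\in Z\in\mathcal Z_n$. With $\tau=(g^n|_Z)^{-1}$, call $\tau B_0$ the **cell** of this return. It is a cylinder, and all its points have the same returns up to time $n$. Let $\nu=\rho\,d\theta$ be the acip of $g$.

**Lemma 1.** *We have $c|E|\le\nu(E)\le C|E|^{1/2}$ for all Borel sets $E\subset B$. Moreover:*

*(a) There are weights $w_Z$, $Z\in\mathcal Z_n$, with $\nu(Z\cap g^{-n}E)\le w_Z\nu(E)$ and $\sum_{Z\in\mathcal Z_n} w_Z\le C$.*

*(b) There is $N$ with $1\le N\le C$ such that $|U\cap g^{-N}E|\ge c|E|$ for all $E$.*

*(c) At a return $n$, the function $\log|\tau'|$ is $C$-Lipschitz on $B_0$, and $|\tau'|\le C\lambda^{-n}$ there. Every $n\ge C$ is a return of some $\theta\in B_0$. The points with no return in $[1,j]$ have measure at most $Ce^{-cj}$.*

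*(d) In Case II, if $k\ge k_0(b,K)$, then $|s(g\theta)-s(g\theta')|\ge12|s(\theta)-s(\theta')|$ on each $1$-cylinder.*

*Proof in Case I.* The bounds on $\nu$ and (a) follow from (F4). For (b), take the least $N$ with $\beta^N|U|\ge1$. On $U$ we have $g^N\theta=\beta^N\theta\bmod1$, and this map covers $B$ at least $\beta^N|U|/2$ times.

For (c), the branches are linear, and the leftmost cylinder of each order is full, meaning that it maps onto $B_0$. The image of any cylinder has the form $(0,u)$, so at most one of its subcylinders of the next order is not full. Hence at most one $j$-cylinder has no return in $[1,j]$.

*Proof in Case II.* We first show that, for an $n$-cylinder $Z$ of $Q_b$ with inverse branch $\tau$,
$$|\tau'|\le C|Z|\min(\rho,d^{-1/2}),\tag{3.1}$$
where $C$ depends only on $b$. Let $4r_0$ be the least distance between points of $P\cup\{0\}$. The endpoints of $Q_b^nZ$ lie in $P$, as do the finite endpoints of the maximal domain of any inverse branch. So (F3) gives $|\tau'(\theta)|\le C|Z|$, unless $\theta$ is within $r_0$ of an endpoint $e$ of the maximal domain of $\tau$.

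In that case let $W_i$ be the interval of length $ir_0$ that starts at $e$ and contains $\theta$. Write $\tau=\tau_2\circ\sigma$ with $\sigma=\pm\sqrt{b-\tau_1}$, where $\tau_1$ is an inverse branch defined on $(e-4r_0,e+4r_0)$ and $\tau_1(e)=b$. By (F3), $|\sigma'|\asymp|\tau_1'(e)|^{1/2}|\cdot-e|^{-1/2}$ on $W_3$. The branch $\tau_2$ is defined on $\sigma W_3\cup(-4r_0,4r_0)$, so it has bounded distortion on $\sigma W_2$. Thus
$$|\tau'|\asymp|\tau W_2|\,d^{-1/2}\quad\text{on }W_1,$$
and $\tau W_2\subset Z$. Invariance gives $\rho\ge c|\tau'|$. Applying this to one fixed branch for each of the finitely many intervals $W_1$ that occur gives $\rho\ge cd^{-1/2}$ on them. This proves (3.1).

Summing (3.1) over cylinders gives
$$|Q_b^{-j}E|\le C|E|^{1/2},\qquad |Q_b^{-j}(Z\cap Q_b^{-n}E)|\le C|Q_b^{-j}Z|\,\nu(E).$$
Average over $j$ and use the ergodic theorem. We get $\nu(E)\le C|E|^{1/2}$, and (a) with $w_Z=C\nu(Z)$. For a $1$-cylinder of $g$ we have $w_Z\le C\lambda^{-k/2}$, so (d) holds once $CK^2\lambda^{-k/2}\le1/12$.

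Part (b) and the first two sentences of (c) follow from (F1)–(F3). Finally, by (3.1), $g^n$ maps at least half of each $Z\in\mathcal Z_n$ into $\{d\ge c\}$. This set consists of finitely many intervals. On each of them inverse branches have bounded distortion, and a fixed iterate $g^{N'}$ maps each onto $B$. So a fixed proportion of $Z$ lies in $g^{-n-N'}B_0$. This set is a union of cylinders of order $n+C$, and iteration gives the exponential bound. ∎

If $n$ is a return of $\theta$ and $j$ is a return of $g^n\theta$, then $n+j$ is a return of $\theta$. Let $G_1$ be the first return and $G_2,G_3,\dots$ the gaps between successive returns. By (c), for normalized Lebesgue measure on $B$,
$$\mathbb P(G_i>j\mid G_1,\dots,G_{i-1})\le Ce^{-cj}.\tag{3.2}$$

Write $F^n(\theta,x)=(\theta_n,x_n)$ and $x_n=f_\theta^n(x)$. In Case I put $\Lambda=\beta_a$ and fix $\Gamma\in(\Gamma_a,\Lambda)$. In Case II put $\Lambda=12$ and $\Gamma=4$. Then
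$$|(f_\theta^n)'|\le C_0\Gamma^n.\tag{3.3}$$
In Case I this follows from the continuity in $\alpha$ of one fixed iterate.

A **curve** is a function $X$ whose graph is $F^n(Z\times\{x\})$ for some $n\ge0$, $Z\in\mathcal Z_n$ and $x\in J$. Put $X^+=a+\alpha s-X^2$.

**Lemma 2.** *(a) If $\theta,\theta'$ lie in one $n$-cylinder and $j\le n$, then*
$$|f_\theta^j(x)-f_{\theta'}^j(x)|\le C\alpha\Lambda^{j-n}|\theta_n-\theta_n'|^{1/2}.$$
*(b) There is a constant $\eta>0$ such that, for all curves $X,\tilde X$ and all $\varepsilon>0$,*
$$|\{|X^+|\le\alpha\varepsilon\}|\le C\varepsilon^\eta,\qquad |\{|X^+-\tilde X^+\circ\iota|\le\alpha\varepsilon\}|\le C\varepsilon^\eta .$$

*Proof.* A curve with $n\ge1$ satisfies $X\circ g=X_-^+$ on a subinterval of a $1$-cylinder, where $X_-$ is the preceding curve.

*Case II.* Write $[u]=u(\theta)-u(\theta')$. If $|[X]|\le\frac\alpha8|[s]|$ for all $\theta,\theta'$, then $|[X^+]-\alpha[s]|\le\frac\alpha2|[s]|$. By Lemma 1(d), the first inequality passes to the image curves. So both inequalities hold for all curves.

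Since $s$ is $\frac12$-Hölder, the first inequality and Lemma 1(d) give (a). By the second, $X^+$ is monotone in the same direction as $s$, with slope at least $c\alpha$ in absolute value. Since $\iota$ reverses orientation, (b) follows with $\eta=1$.

*Case I.* Differentiating $j$ times gives
$$\beta^jX^{(j)}\circ g=\alpha s^{(j)}-2X_-X_-^{(j)}-\sum_{0<i<j}\binom ji X_-^{(i)}X_-^{(j-i)} .$$
Unwind this back to the horizontal line, using (3.3). By induction on $j$,
$$|X^{(j)}|\le \frac{C_0\big((2\pi)^j\alpha+C_j\alpha^2\big)}{\Lambda^j-\Gamma}.$$
The case $j=1$ gives (a).

Each function in (b), divided by $\alpha$, has the form $A\sin(2\pi\theta+\phi)+E(\theta)$ with $A\ge c$. Here $\alpha E$ consists of a constant and one or two squared curves. By the last bound we can fix $l$ large, and then take $\alpha$ small, so that $|E^{(j)}|\le\frac12A(2\pi)^j$ for $j=l,l+1$. Since $\max(|\sin|,|\cos|)\ge1/\sqrt2$, the domain splits into at most five intervals, on each of which the derivative of order $l$ or $l+1$ has size at least $c$. Apply (F5). ∎

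Over each $j$-cylinder, $F^j$ maps a curve into a curve. So Lemma 1(a) gives, for every $\Psi\ge0$ on $M$,
$$\int\Psi\circ F^j(\theta,X(\theta))\,d\nu\le C\sup_{\tilde X}\int\Psi(\theta,\tilde X(\theta))\,d\nu.\tag{3.4}$$
The integrals are over the domains of the curves. In particular, by Lemma 2(b), orbits starting on any curve satisfy
$$\nu\{\theta:|x_t|\le\alpha\varepsilon\}\le C\varepsilon^{\eta/2}\qquad(t\ge1).\tag{3.5}$$

## 4. Expansion along the fibres

From now on $P$ and $d$ refer to $Q=Q_a$. Put
$$\kappa=\frac{\log\lambda}{100},\qquad\Delta=\alpha^{1-\kappa},\qquad L(x)=\log^+\frac{\Delta}{|x|}.$$
Only visits to $(-\Delta,\Delta)$ can spoil expansion.

**Lemma 3.** *There is a constant $\chi>0$, independent of $\alpha$ and $\beta$, such that, uniformly on $M$,*
$$\log|(f_\theta^n)'(x)|\ge2\chi n-\sum_{t<n}L(x_t)-O(1).$$

*Proof.* Put $D_{i,j}=\prod_{i\le t<j}2\max(|x_t|,\Delta)$. We must show that $\log D_{0,n}\ge2\chi n-O(1)$. Let $\sigma>1$ be the geometric mean of $|Q'|$ on the cycle in $P$. Choose $1<\sigma_-<\sigma<\sigma_+$ and $\lambda_1$ with
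$$1<\lambda_1\le\min(\lambda,\ \sigma_-\sigma_+^{\kappa-1}).$$
Fix a small $\delta>0$, and call $t$ *free* if $d(x_t)\ge\delta$. During a string of non-free times the orbit follows a $Q$-orbit in $P$. So if no time strictly between $i$ and $j$ is free, then
$$D_{i+1,j}\ge c\sigma_-^{j-i},\qquad d(x_j)\le C\sigma_+^{j-i}\big(d(x_{i+1})+\alpha\big)\le C\sigma_+^{j-i}(x_i^2+2\alpha).\tag{4.1}$$
If $j$ is free, the second bound forces $\max(|x_i|,\Delta)\ge c\sigma_+^{(\kappa-1)(j-i)}$. Hence
$$D_{i,j}\ge c\lambda_1^{j-i}\tag{4.2}$$
for consecutive free times $i<j$.

By (F1) and continuity, (4.2) also holds whenever $j$ is free and $0\le j-i\le N_0$. Here $N_0$ is any fixed integer, $\alpha$ is small in terms of $N_0$, and $c$ does not depend on $N_0$.

From a free time $i$, go to the first free time $j>i+N_0$, and split the product at the free time preceding $j$. For large $N_0$ this gives $D_{i,j}\ge c^2\lambda_1^{j-i}\ge\lambda_1^{(j-i)/2}$. Concatenate such segments. What remains of $[0,n)$ consists of two non-free strings, covered by (4.1), and at most $N_0+1$ further factors, each at least $2\Delta$. Take $\chi=\frac14\log\lambda_1$. ∎

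Now put
$$m=\Big\lfloor\frac1{20}\log\frac1\alpha\Big\rfloor,\qquad \xi(\theta,x)=\frac1m\sum_{m\le t<2m}L(x_t).$$

**Lemma 4.** *As $\alpha\to0$, $\int\big(e^{\xi(\theta,X(\theta))}-1\big)\,d\nu\to0$, uniformly in the curve $X$ and in $\beta$.*

*Proof.* Consider orbits starting on $X$, and let $A=\{\theta:\xi(\theta,X(\theta))>0\}$. We may assume $A\ne\emptyset$.

*Step 1: only one time matters.* Let $y$ be a value of $X$, and put $y_j=Q^jy$. By Lemma 2(a), $|X-y|\le C\alpha$. Since $4^{2m}\le\alpha^{-1/7}$, all our orbits satisfy $|x_j-y_j|\le C\alpha^{6/7}$ for $j\le2m$.

If one of them has $|x_t|<\Delta$ with $t<2m$, then $|y_t|\le C\alpha^{6/7}$. The next $2m$ points $y_j$ then lie within $C\alpha^{5/7}$ of $P$, hence far from $0$. So there is a single $t\in[m,2m)$ such that $\xi=L(x_t)/m$ on the whole curve.

*Step 2: points of $A$ whose base orbits merge are very close.* By (F1),
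$$\prod_{i\le j<t}|2y_j|\ge c\lambda^{t-i}\qquad(i<t).$$
In particular $|y_i|\ge c4^{-2m}\ge c\alpha^{1/7}$. So for any two of our orbits and $j<t$, the number $|x_j+x_j'|$ is within a factor $1\pm C\alpha^{5/7}$ of $|2y_j|$.

Suppose that $\theta,\theta'\in A$ and $\theta_{i+1}=\theta_{i+1}'$ for some $i<m/2$. Then $x_{j+1}-x'_{j+1}=-(x_j+x_j')(x_j-x_j')$ for $j>i$. Since $|x_t-x'_t|<2\Delta$, we obtain
$$|x_{i+1}-x'_{i+1}|\le C\Delta\lambda^{-m/2}\le\alpha^{1+\kappa}.\tag{4.3}$$

*Step 3: $\nu(A)\to0$.* Let $u_i\in[0,1]$ be the density of $g^i_*(\nu|_A)$ with respect to $\nu$. By Lemma 1(a),
$$u_i\le\sum_{Z\in\mathcal Z_i}w_Z1_{g^i(A\cap Z)}.$$
Let $X_Z$ be the $F^i$-image of the part of $X$ over $Z$. If $\vartheta\in U\cap g^i(A\cap Z)$ and $\iota\vartheta\in g^i(A\cap Z')$, then (4.3) says that $|X_Z^+(\vartheta)-X_{Z'}^+(\iota\vartheta)|\le\alpha^{1+\kappa}$. Apply Lemma 2(b) and sum over $Z,Z'$ to get
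$$\int_Uu_i\cdot(u_i\circ\iota)\,d\theta\le C\alpha^{\kappa\eta}\qquad(i<m/2).\tag{4.4}$$

On the other hand, some $u_i$ is almost $\iota$-invariant. Take $N$ from Lemma 1(b). The function $v_i=u_{i+N}\circ g^N$ is the orthogonal projection of $u_i$ in $L^2(\nu)$ onto the functions of $g^N$. Thus
$$\|u_i-v_i\|^2=\|u_i\|^2-\|u_{i+N}\|^2 .$$
These numbers sum to at most $N$, so $\|u_i-v_i\|^2\le2N/m$ for some $i<m/2$. Since $v_i\circ\iota=v_i$ on $U$, Lemma 1(b) and (4.4) give
$$c\int_Bu_{i+N}^2\,d\theta\le\int_Uv_i^2\,d\theta\le C\alpha^{\kappa\eta}+Cm^{-1/2}\longrightarrow0 .$$
As $\nu(E)\le C|E|^{1/2}$, it follows that $\nu(A)=\int u_{i+N}\,d\nu\to0$.

*Step 4: conclusion.* On $A$ we have $e^\xi\le|x_t|^{-1/m}\le C(\alpha/|x_t|)^{1/m}$. By (3.5), this is bounded in $L^2(\nu)$ once $m\ge8/\eta$. By Cauchy–Schwarz, the integral in the lemma is at most $C\nu(A)^{1/2}$. ∎

**Proposition 5.** *The sets $\{(\theta,x):|(f_\theta^n)'(x)|<e^{\chi n}\}$ are rare.*

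*Proof.* Let $n$ be large, $h=\lceil\sqrt{n/m}\,\rceil$, and $\xi_i=\xi\circ F^{im}$. Then
$$\sum_{t<n}L(x_t)\le\sum_{t<m}L(x_t)+m\sum_{i<h^2}\xi_i .\tag{4.5}$$

Fix $x$. Let $T_i(\theta)$ be the first return that is at least $im-h$, and let $\mathcal P_i$ be the partition of $B$ into the cells of these returns. If $im\le h$, take instead $T_i=0$ and the trivial partition. These partitions increase with $i$.

If $T_i\le im$, let $\zeta_i(\theta)$ be the infimum of $\xi_i(\cdot,x)$ over the cylinder of order $(i+2)m+h$ containing $\theta$. Otherwise let $\zeta_i=0$. Then $\zeta_i$ is $\mathcal P_{i+h}$-measurable.

For an atom $W$ of $\mathcal P_i$, the map $F^{T_i}$ sends $W\times\{x\}$ into a curve, and $g^{T_i}$ sends normalized Lebesgue measure on $W$ to a measure at most $C\nu$. By (3.4) and Lemma 4, for small $\alpha$,
$$\mathbb E(e^{\zeta_i}\mid\mathcal P_i)\le e^{\chi/4}.$$
Split the indices $i<h^2$ into residue classes modulo $h$. By successive conditioning and Markov's inequality, the sum of the $\zeta_i$ over one class exceeds $\chi h/2$ with probability at most $e^{-\chi h/4}$. So $\sum_{i<h^2}\zeta_i\le\chi h^2/2$ outside a rare set.

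Outside another rare set we also have:

- $T_i\le im$ for all $i<h^2$, by (3.2);
- $|x_t|\ge\Lambda^{-h/2}$ for all $t<(h^2+1)m$, by (3.5) and, for $t=0$, by integration in $x$.

By Lemma 2(a), each $x_t$ occurring in $\xi_i$ varies by at most $C\Lambda^{-h}$ on the cylinder defining $\zeta_i$. Hence $\xi_i\le\zeta_i+C\Lambda^{-h/2}$ outside these sets. The right side of (4.5) is then at most $O(h)+mh^2(\chi/2+o(1))=(\chi/2+o(1))n$. Apply Lemma 3. ∎

## 5. The tower

An **$n$-lap over $\theta$** is a maximal open interval in $J$ on which $x_0,\dots,x_{n-1}$ do not vanish. It is determined by the signs of these numbers, which we call its *word*.

The zeros of the iterates $Q^j$ in $J$ are simple, distinct and interior to $J$. So for fixed $n$, the $n$-laps over $\theta$ converge to those of $Q$ as $\alpha\to0$, uniformly in $\theta$ and $\beta$.

Choose $v\notin P$ in the interior of the core of $Q$, neither fixed nor an iterated preimage of $0$. Put $V_j=[v-j\varrho,v+j\varrho]$. Take $\varrho$ so small that $V_5$ lies in the core and misses $P$, and $Q(V_1)\cap V_1=\emptyset$.

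Fix $\ell_0$ large. For small $\alpha$, the $\ell_0$-lap $V(\theta)$ of $v$ over $\theta$ lies in $V_1$, has length at least $c$, and has a word independent of $\theta$. The base of the tower is
$$Y=\{(\theta,x):\theta\in B_0,\ x\in V(\theta)\}.$$
Note that $F(Y)\cap Y=\emptyset$. We need the following covering property.

**(C)** *For each $\delta>0$ there is $N_1$ such that, for each $N_2$, the following holds for small $\alpha$. If $N_1\le j\le N_2$ and $\theta\in B$, then every interval in $J$ of length at least $\delta$ contains an interval that $f_\theta^j$ maps diffeomorphically onto $V_4$.*

To see this, note that $Q(x)-x\ge c$ on $[-r,a-a^2]$, so all points of $J$ enter the core in bounded time. By (F2), for $j\ge N_1$ the middle third of the interval contains a point of $Q^{-j}(v)$. The corresponding inverse branch is defined on $V_5$, and its image has length at most $C\lambda^{-j}<\delta/3$. Now perturb these finitely many branches.

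Call $n$ **good** for $z=(\theta,x)$ if $n$ is a return of $\theta$ and, for some $\theta'$ in its cell, the $n$-lap over $\theta'$ with the word of $z$ has an image containing $V_4$. This depends only on the cell and the word. If $n$ is good for $z$ and $j<n$, then $n-j$ is good for $F^jz$.

Let $\epsilon_n$ be the supremum of the lengths of all $n$-laps.

**Lemma 6.** *Fix the cell and the word of a good time $n$. Then $F^n$ maps the set of points with this cell and word, and with $x_n\in V_1$, bijectively onto $B_0\times V_1$. For $z,z'$ in this set, with $D=\mathsf d(F^nz,F^nz')$,*
$$\mathsf d(z,z')\le C(\lambda^{-n/2}+\epsilon_n)D,\qquad\Big|\log\frac{\det DF^n(z)}{\det DF^n(z')}\Big|\le CD .$$

*Proof.* Suppose that $(\theta,x)$ has this cell and word, and that the image of its lap contains the $\varrho/2$-neighbourhood of $x_n$. For $j<n$, the $j$th image of the lap avoids $0$, so (3.3) gives $|x_j|\ge c\Gamma^{j-n}$. For $\theta'$ in the cell, put $\hat x_j=f_{\theta'}^j(x)$. Lemma 2(a) gives
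$$\Big|\frac{\hat x_j}{x_j}-1\Big|\le C\alpha\Big(\frac\Gamma\Lambda\Big)^{n-j}|\theta_n-\theta_n'|^{1/2}\quad(j<n),\qquad|\hat x_n-x_n|\le C\alpha|\theta_n-\theta_n'|^{1/2}.\tag{5.1}$$
In particular $(\theta',x)$ has the same word.

Apply this in a fibre where the lap covers $V_4$, to the two points with $x_n=v\pm\frac72\varrho$. It follows that over every point of the cell the lap with this word covers $V_3$. This proves the first assertion.

Now (5.1) applies to $z=(\theta,x)$ and the base point of $z'=(\theta',x')$. Summing over $j$ shows that $\log|(f^n_\theta)'(x)|$ and $\log|(f^n_{\theta'})'(x)|$ differ by at most $CD$. Moreover $\hat x_n,x_n'\in V_2$ and $|\hat x_n-x_n'|\le CD$. By (F3) on $V_3$, the function $\log|(f^n_{\theta'})'|$ differs by at most $CD$ between $x$ and $x'$, and $|x-x'|\le C\epsilon_nD$. Since $\det DF^n=(g^n)'(\theta)\,(f^n_\theta)'(x)$, Lemma 1(c) completes the proof. ∎

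Fix $n_0$ large. For small $\alpha$ we have $\epsilon_{n_0}\le C\lambda^{-n_0}$, so the factor $C(\lambda^{-n/2}+\epsilon_n)$ is at most $1/2$ for all $n\ge n_0$. Define, on all of $M$,
$$R(z)=\min\{n\ge n_0:\ n\text{ is good for }z\text{ and }F^nz\in Y\}.$$

**Proposition 7.** *The sets $\{z\in M:R(z)>n\}$ are rare.*

*Proof.* Fix $\ell$ with $8\le e^{\chi\ell/4}$. We consider the $n$ times $t=0,\ell,\dots,(n-1)\ell$.

*Many times are central.* Call $t$ **central** for $(\theta,x)$ if, among the $(t+\ell)$-laps inside the $t$-lap of $x$, at least two lie on each side of the one containing $x$.

Given the $t$-lap, there are at most $4$ choices for the $(t+\ell)$-lap if $t$ is not central, and at most $2^\ell$ in any case. So, over each $\theta$, the number of $n\ell$-laps with fewer than $\chi n/2$ central times is at most
$$2^n\,4^n\,2^{\ell\chi n/2}\le e^{3\chi\ell n/4}.$$
In each lap, the set where $|(f_\theta^{n\ell})'|\ge e^{\chi\ell n}$ has measure at most $|J|e^{-\chi\ell n}$. By Proposition 5, there are at least $\chi n/2$ central times outside a rare set.

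*Few times are unusable.* Let $\delta>0$ be a lower bound for the lengths of $\ell$-laps, valid for all small $\alpha$. Take $N_1\ge n_0$ from (C). Call $t$ **usable** if $\theta$ has a return in $[t+N_1,t+N_2]$. The number of unusable times is at most
$$\sum_{i\le n\ell+N_1}G_i1_{\{G_i>N_2-N_1\}} .$$
By (3.2), the conditional exponential moments of the summands, at a fixed small exponent, tend uniformly to $1$ as $N_2\to\infty$. By Markov's inequality, we can fix $N_2$ so that this sum is at most $\chi n/4$ outside an exponentially small set.

*Each usable central time gives a fixed chance of success.* Fix $\theta$. Let $t$ be central for $x$, and let $t+j$ be the first return with $N_1\le j\le N_2$. Let $W$ be the $(t+\ell)$-lap of $x$.

The map $f_\theta^t$ sends $W$ and its two neighbours diffeomorphically onto three consecutive $\ell$-laps. By (F3), it has bounded distortion on $W$. By (C), $W$ contains an interval that $f_\theta^{t+j}$ maps diffeomorphically onto $V_4$. The preimage of $V(\theta_{t+j})$ in this interval is a lap of order $t+j+\ell_0$. On this lap $R\le t+j$. Its relative length in $W$ is at least $p=c\,4^{-N_2}$. Say that the trial at $t$ *succeeds* on this lap.

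Select usable central times greedily from the left, at least $N_2+\ell_0$ apart. The event that $t$ is the $i$th selected time, and the outcomes of the earlier trials, are determined by the $(t+\ell)$-lap. So the set of $x$ for which the first $i$ trials exist and all fail has measure at most $|J|(1-p)^i$.

Outside a rare set there are at least $\chi n/4$ usable central times, hence at least $cn$ trials. Integrating over $\theta$ shows that the sets $\{R>n\ell+N_2\}$ are rare. ∎

## 6. Proof of the theorem

**The partition.** Partition $Y\cap\{R=n\}$ according to the cell and the word of length $n$. Consider the set of all points of $M$ with one such cell and word, and with $F^n$-image in $Y$. It is described by the cell and by the signs of $x_0,\dots,x_{n+\ell_0-1}$. For each $j\le n$, these data determine whether $F^jz\in Y$ and whether $j$ is good. So the whole set lies in $Y\cap\{R=n\}$.

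By Lemma 6, $F^n$ maps this set bijectively onto $Y$. The same lemma, applied to $z,z'$ and to $F^jz,F^jz'$, gives the three inequalities of the tower theorem.

**Aperiodicity.** Let $n\in\{n_0,n_0+1\}$. Since $n_0$ is large, some $\theta\in B_0$ has the return $n$, and (C) applies to the interval $V(\theta)$ with $j=n$. This gives $z\in Y$ for which $n$ is good and $F^nz\in Y$. Since $F(Y)\cap Y=\emptyset$, we have $R(z)=n$. Thus $R$ takes two consecutive values.

Proposition 7 and the tower theorem now give an ergodic acip $\mu$ satisfying (1) and (3). We have imposed finitely many smallness conditions on $\alpha$, and none depends on $\beta$.

**Basin and uniqueness.** By Birkhoff's theorem, Lebesgue almost every point of $Y$ lies in the basin of $\mu$. Almost every point of $M$ enters $Y$, by Proposition 7, and $F$-preimages of null sets are null. So the basin has full Lebesgue measure. Any acip $\mu'$ gives the basin full mass, and integrating Birkhoff averages of continuous functions gives $\mu'=\mu$.

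**Large deviations.** The passage from (1) to (2) is known [AF]; here is a short proof. Assume $\int\varphi\,d\mu=0$. Put $\varphi_h=\mathbb E_\mu(\varphi\mid F^{-h}\mathcal B)$, where $\mathcal B$ is the Borel σ-algebra. By (1) and duality, $\|\varphi_h\|_1=O(e^{-c_1\sqrt h})$.

As $j$ runs through a residue class modulo $h$, the functions $(\varphi-\varphi_h)\circ F^j$ are reverse martingale differences bounded by $2\|\varphi\|_\infty$. Apply the Azuma–Hoeffding inequality to each class, and Markov's inequality to the averages of $\varphi_h$. The measure in (2) is at most
$$2h\exp\Big(-\frac{\varepsilon^2\lfloor n/h\rfloor}{32\|\varphi\|_\infty^2}\Big)+\frac2\varepsilon\|\varphi_h\|_1 .$$
Taking $h=\lfloor n^{2/3}\rfloor$ proves (2). ∎
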